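\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\CI}{\widehat{\mathrm{CI}}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\hn}{\hat n}
\allowdisplaybreaks

\title{Sharp rates and exact constants for adaptive\\ confidence intervals with missing data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study confidence intervals for a Gaussian mean when the probability of recording an observation may depend on its value, but lies between two bounds. \citet{ma2026} bounded the minimax length of such intervals in four cases, according to whether the scale and the two bounds are known. We give a formula for the minimax length that applies to any interval of scales and any set of bounds, with constants that depend on neither of these nor on the confidence level. The formula is sharp apart from a narrow window at a phase transition, and a corner in which we prove that an iterated logarithm intervenes. For fixed parameters, we also find the exact leading constant. A single construction attains all of our upper bounds. In particular, finite length requires no upper bound on the scale, and intervals that adapt to all of the parameters can shrink to a point as soon as the probability of missingness is known to be bounded away from one.
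\end{abstract}

\section{Introduction}

If the chance that a value is recorded depends on the value itself, then the recorded data form a biased sample, and a confidence interval must allow for this bias as well as for sampling error. The realisable contamination model of \citet{ma2024} limits the dependence without giving it a parametric form. In the parametrisation of \citet{ma2026}, a proportion $\epsilon_1$ of the data is missing completely at random (MCAR), and a further proportion $\epsilon_2$ is exposed to an arbitrary missing not at random mechanism. Equivalently, the conditional probability of recording a value lies between
\[
\ell\coloneqq1-\epsilon_1-\epsilon_2\qquad\text{and}\qquad u\coloneqq1-\epsilon_1 .
\]
We call any pair $(\ell,u)$ with $0\le\ell\le u\le1$ a \emph{band}. Let $\star$ denote a missing value. For a Gaussian population with density $\phi_{(\theta,\sigma)}$, the model $\cM(\theta,\sigma,\ell,u)$ consists of the distributions on $\R\cup\{\star\}$ whose restriction to $\R$ has a density $m$ with
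\begin{equation}\label{eq:model}
\ell\,\phi_{(\theta,\sigma)}\le m\le u\,\phi_{(\theta,\sigma)} .
\end{equation}

The main theorem of \citet[Theorem~1]{ma2026} concerns the minimax length of a confidence interval for $\theta$ when (a) all other parameters are known, (b) only $\sigma$ is unknown, (c) only the band is unknown, and (d) both are unknown. It leaves several matters open. In (c) and (d), the upper and lower bounds refer to different sets of bands. Both sets allow $\ell$ to be of order $1/n$, so neither describes a statistician who has a useful prior bound on the missingness. In (d), a bound $\sigma\le\sigma_{\max}$ is needed, and the upper and lower bounds differ by a factor of order $\sigma_{\max}/\sigma$. Finally, the miscoverage level $\alpha$ is treated as a constant, and leading constants are not identified.

We address these points by allowing the prior information to be any interval $\cS$ of scales and any set $\cE$ of bands. Theorem~\ref{thm:rates} gives the minimax length with its full dependence on $n$, $\alpha$, $\cS$, $\cE$ and the true parameters, outside two small exceptional regimes that we describe precisely. Theorem~\ref{thm:exact} gives its exact asymptotics for fixed parameters, in all four of the cases above and for every compact $\cE$ on which $\ell>0$.

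Three consequences stand out. First, with no prior information at all, the minimax length is of order
\[
\sigma\biggl\{\sqrt{\frac{\log(1/\alpha)}{n\ell}}+\frac{1-\ell}{\ell}\biggr\},
\]
provided that $n\ell$ is not very small, so $\sigma_{\max}$ is not needed. Second, the two sets of bands used by \citet{ma2026} lie on opposite sides of a phase transition, and their minimax lengths can differ by a power of $n$. Third, the non-vanishing length in case (d) is caused entirely by bands whose lower level is polynomially small in $n$. If $\epsilon_+\coloneqq\epsilon_1+\epsilon_2$ is known to be at most $1/2$, say, then for fixed $\alpha$ and $\epsilon_+\le1/4$ the minimax length with unknown scale is of order
\[
\sigma\biggl\{\frac1{\sqrt n}+\min\biggl(\epsilon_+,\sqrt{\frac{\epsilon_+}{\log n}}\biggr)\biggr\}.
\]
The results and the interval are presented in Section~\ref{sec:gaussian}, and the appendices contain the proofs.

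\subsection{Related work}

Point estimation under realisable contamination was initiated by \citet{ma2024}, and its high-dimensional and computational aspects were studied by \citet{verchand2026} and \citet{dkp2026}. \citet{verchand2026} obtained the optimal dependence on the failure probability when the scale and the band are known, so the known-scale case of Corollary~\ref{cor:cases}(a) below is essentially due to them. Adaptive intervals under Huber contamination were introduced by \citet{luo2024}. \citet{dgkl2026} extended that theory to high dimensions with sharp dependence on $\alpha$, and \citet{wang2026} treated Efron's two-groups model. For the model~\eqref{eq:model} with an unknown band, the best previous bounds that we know of are those of \citet{ma2026}.

Our arguments draw on several existing ideas. Bounding the length at one parameter by the distance to a statistically indistinguishable competitor goes back to \citet{low1997} and \citet{cai2004}. Least favourable pairs for density bands were studied by \citet{kassam1981}. The use of truncated likelihood ratios in the present model, and the observation that a wider Gaussian density can dominate a multiple of a narrower one everywhere, are taken from \citet{ma2026}. Our interval projects a nonparametric confidence set onto the parameter of interest, as in \citet{donoho1988}. That set combines bounds on spacings in the manner of \citet{scheffe1945} with a scale-dependent penalty of the kind used by \citet{dumbgen2008}, \citet{rivera2013} and \citet{li2020}.

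\subsection{Notation}

We write $A\lesssim B$ if $A\le CB$ for a universal constant $C$, and $A\asymp B$ if also $B\lesssim A$. Subscripts list quantities on which $C$ may depend. Maxima and minima are written $\vee$ and $\wedge$, and $\log_+x\coloneqq0\vee\log x$. The standard normal density and distribution function are $\phi$ and $\Phi$, and $\bar\Phi\coloneqq1-\Phi$. The squared Hellinger distance is $H^2(M,M')\coloneqq\int(\sqrt{\mathrm dM}-\sqrt{\mathrm dM'})^2$. Throughout, $\alpha\in(0,1/4]$ and
\[
k\coloneqq\log(1/\alpha),\qquad\nu\coloneqq k/n .
\]

\section{The Gaussian setting}\label{sec:gaussian}

Let $\cS\subseteq(0,\infty)$ be an interval, possibly a single point, with endpoints $0\le\sigma_{\min}\le\sigma_{\max}\le\infty$, and let $\cE$ be a Borel set of bands. We observe independent $Z_1,\dots,Z_n\sim M$. An interval $\CI=\CI(Z_1,\dots,Z_n)$ is \emph{valid} if $\PP_M(\theta'\in\CI)\ge1-\alpha$ whenever $M\in\cM(\theta',\sigma',\ell',u')$ with $\theta'\in\R$, $\sigma'\in\cS$ and $(\ell',u')\in\cE$. As in \citet{ma2026}, the \emph{minimax length} at the true values $\sigma\in\cS$ and $(\ell,u)\in\cE$ is
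\[
L\coloneqq\inf\Bigl\{r>0:\ \inf_{\CI\text{ valid}}\ \sup_{\theta\in\R}\ \sup_{M\in\cM(\theta,\sigma,\ell,u)}\PP_M\bigl(|\CI|\ge r\bigr)\le\alpha\Bigr\}.
\]
Let $\cE(\ell_0)$ be the set of all bands with lower level at least $\ell_0$. In their cases (c) and (d), \citet{ma2026} prove upper bounds for $\cE_{n,\alpha}\coloneqq\cE\bigl(4\log_2(24/\alpha)/n\bigr)$ and lower bounds for $\cE_n'\coloneqq\cE\bigl(1/(2n)\bigr)$.

\subsection{Minimax rates}

For $x>0$ and $y\ge0$, define $K=K(x,y)$, $t=t(x,y)$ and $f=f(x,y)$ by
\[
K\coloneqq\Bigl(\frac yx-1\Bigr)_++\sqrt{\frac\nu x},\qquad
t^2\coloneqq\log\Bigl(e+\frac x\nu(K\wedge1)^2\Bigr),\qquad
f\coloneqq\frac{\log(1+K)}{\sqrt{t^2+\log(1+K)}} .
\]
Roughly speaking, $f$ is the largest shift of a standard Gaussian density for which $y$ times the shifted density cannot be seen to fall below $x$ times the original. For $\nu\le\ell\le u$,
\begin{equation}\label{eq:f}
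f(\ell,u)\asymp\sqrt{\frac\nu u}+\frac{\log(u/\ell)}{\sqrt{1\vee\log\{(u-\ell)^2/(u\nu)\}}},
\end{equation}
which is the non-adaptive rate of \citet{ma2026} with $n/k$ in place of $n$. A larger shift can be hidden if the scale is also inflated by a factor $1+h$. The additional shift is measured by
\[
G(h,K)\coloneqq\biggl\{h(1+h)\log\Bigl(1+\frac K{1+h}\Bigr)\biggr\}^{1/2}.
\]

Given a competing band $(\ell',u')\in\cE$, write $K_1,t_1,f_1$ for the values of $K,t,f$ at $(\ell,u')$. If $\ell'>0$, write $K_2,t_2,f_2$ for their values at $(\ell',u)$. Put
\[
h_0\coloneqq\Bigl(\frac{\sigma_{\max}}\sigma-1\Bigr)\wedge K_1,\qquad
h_1\coloneqq h_0\wedge\frac{f_2}{t_2},\qquad
h_2\coloneqq\Bigl(1-\frac{\sigma_{\min}}\sigma\Bigr)\wedge K_2\wedge\frac{f_1}{t_1},
\]
and
\[
R_1\coloneqq\max\bigl\{f_1\wedge f_2,\ f_2\wedge G(h_1,K_1),\ f_1\wedge G(h_2,K_2)\bigr\},\qquad
R_0\coloneqq f_1\vee G(h_0,K_1).
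\]
The three terms of $R_1$ come from competitors whose scale is equal to, larger than and smaller than the true one. The quantity $R_0\ge R_1$ takes over when $\ell'$ is too small to be of any use. For a threshold $\tau\ge0$, define
\[
R(\tau)\coloneqq\sup_{(\ell',u')\in\cE}\begin{cases}R_0&\text{if }\ell'\le\tau,\\R_1&\text{if }\ell'>\tau.\end{cases}
\]

\begin{Theorem}\label{thm:rates}
Let $n\in\mathbb N$, $\alpha\in(0,1/4]$ and $\delta\in(0,1/6]$, and set
\[
\tau_-\coloneqq1-(3\alpha^{1-\delta})^{1/n},\qquad\tau_+\coloneqq\frac{1+\delta}n\log\frac{16}{\delta\alpha}.
\]
Let $\sigma\in\cS$ and $(\ell,u)\in\cE$, with $\ell>\tau_+$. Then
\[
\sigma R(\tau_-)\ \lesssim_\delta\ L\ \lesssim_\delta\ \sigma R(\tau_+),
\]
where for the upper bound we assume that $n\ell\ge\log\log(eu/\ell)$, or that $\ell'>\tau_+$ for every $(\ell',u')\in\cE$. Without this assumption, $L\lesssim_\delta\sigma_{\max}R(\tau_+)$. The upper bounds are attained by the interval of Section~\ref{sec:construction}, which depends only on $n,\alpha,\delta,\cS$ and $\cE$.
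\end{Theorem}

We have $R(\tau_-)=R(\tau_+)$ whenever no band in $\cE$ has its lower level in $(\tau_-,\tau_+]$. This window is narrow: if $1\ll k\ll n$, then $\tau_\pm\sim(1\pm\delta)\nu$. The condition $\ell>\tau_+$ is nearly necessary, since $L=\infty$ if $(1-\ell)^n>\alpha$; in that case, a valid interval must be the whole line when every observation is missing. The next corollary evaluates the formula in the cases of most interest.

\begin{Corollary}\label{cor:cases}
Take $\delta=1/6$, $\alpha\le1/9$ and $\ell>\tau_+$. Let $K\coloneqq(1-\ell)/\ell+\sqrt{\nu/\ell}$ and $h\coloneqq(\sigma_{\max}/\sigma-1)\wedge K$.
\begin{itemize}
\item[(a)] If $\cE=\{(\ell,u)\}$, then $L\asymp\sigma f(\ell,u)$ for every $\cS$.
\item[(b)] Let $\cE=\cE(\ell_0)$ with $\ell_0\le\tau_-$, which includes $\cE_n'$ and the set $\cE(0)$ of all bands. If $\sigma_{\max}\le2\sigma$ or $n\ell\ge\log\log(eu/\ell)$, then
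\[
L\asymp\sigma\bigl\{f(\ell,1)+G(h,K)\bigr\}.
\]
The right-hand side is $\sigma f(\ell,1)$ if $\sigma=\sigma_{\max}$, and is of order $\sigma K$ if $\sigma_{\max}=\infty$.
\item[(c)] If $\cE=\cE_{n,\alpha}$, then $L\asymp\sigma\min\bigl\{f(\ell,1)+G(h,K),\ \sqrt{\log(eu/\nu)}\bigr\}$ for every $\cS$.
\item[(d)] If $\cS=(0,\infty)$, $\cE=\cE(\ell_0)$ with $\tau_+<\ell_0<1$, and $\epsilon_+=1-\ell\le(1-\ell_0)/2$, then
\[
L\asymp_{\ell_0}\sigma\biggl\{\sqrt\nu+\min\biggl(\epsilon_+,\sqrt{\frac{\epsilon_+}{\log(e/\nu)}}\biggr)\biggr\}.
\]
\end{itemize}
\end{Corollary}

Parts (b) and (c) show that $\cE_n'$ and $\cE_{n,\alpha}$ are not interchangeable. Fix $\alpha$. If $\sigma$ is known and $\ell=u=(\log n)/n$, then $L/\sigma$ is of order $\sqrt{\log n}$ for the first set and $\sqrt{\log\log n}$ for the second. If $\cS=(0,\infty)$ and $\ell=u=n^{-1/2}$, the two orders are $\sqrt n$ and $\sqrt{\log n}$.

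Part (b) also yields a small correction. At $\sigma=\sigma_{\max}$, the minimax length tends to zero for fixed parameters, whereas the non-vanishing lower bound in \citet[Theorem~1(d)]{ma2026} is stated for all $\sigma\le\sigma_{\max}$. Their proof uses a competitor with a strictly larger scale, so that bound needs $\sigma$ to be separated from $\sigma_{\max}$.

One might hope to remove the iterated logarithm from Theorem~\ref{thm:rates}. This is impossible.

\begin{Proposition}\label{prop:loglog}
Fix $\alpha\in(0,1/4]$. Let $\cS=(0,\infty)$, $\cE=\cE(0)$, $u=1$ and $1\le n\ell\le\log\log n$. Then $R(\tau_+)\lesssim_\alpha1/\ell$, but for all sufficiently large $n$,
\[
L\ge\frac\sigma{25\ell}\cdot\frac{\log\log n}{n\ell}.
\]
\end{Proposition}

We do not determine the precise order of $L$ in this corner, nor in those cases where bands in the window make $R(\tau_+)$ much larger than $R(\tau_-)$.

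\subsection{Exact constants}

Let $\mathcal T$ be the set of $\eta\in\R$ such that $\sigma(1+\xi\eta)\in\cS$ for all small $\xi>0$. Thus $\mathcal T=\{0\}$ if the scale is known, and $\mathcal T=\R$ if $\sigma$ is interior to $\cS$. Consider two bands $(\ell_j,u_j)\in\cE$ and two quadratics $q_j(z)=\rho_jz+\eta_jz^2$ with $\rho_j\in\R$ and $\eta_j\in\mathcal T$, for $j\in\{1,2\}$, and represent the truth by $(\ell_3,u_3,q_3)\coloneqq(\ell,u,0)$. Let $\Lambda$ be the supremum of $\rho_1-\rho_2$ subject to
\begin{equation}\label{eq:limit}
\ell_ie^{q_i(z)}\le u_je^{q_j(z)}\qquad\text{for all }i,j\in\{1,2,3\}\text{ and }z\in[-1,1].
\end{equation}

\begin{Theorem}\label{thm:exact}
Fix $\cS$, $\sigma\in\cS$ and a band $(\ell,u)$ with $\ell>0$. Let $n\to\infty$, with $\alpha\le1/4$ and $\log(1/\alpha)=n^{o(1)}$.
\begin{itemize}
\item[(a)] If $\cE$ is a fixed compact set of bands with positive lower levels, then $\sqrt{2\log n}\,L/\sigma\to\Lambda$.

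Suppose moreover that some $(\ell_0,u_0)\in\cE$ satisfies $\ell_0\le\ell'$ and $u'\le u_0$ for all $(\ell',u')\in\cE$. Let $b_1\coloneqq\log(u_0/\ell)$, $b_2\coloneqq\log(u/\ell_0)$ and $b\coloneqq b_1\wedge b_2$. Then $\Lambda=\min\{2B,\log(u_0/\ell_0)\}$, where $B=b$ if $\cS=\{\sigma\}$, while if $\sigma$ is interior to $\cS$,
\begin{equation}\label{eq:B}
B=\begin{cases}(b_1+b_2)/2&\text{if }b_1\vee b_2\le3b,\\2\sqrt b\,\bigl(\sqrt{b_1+b_2}-\sqrt b\bigr)&\text{otherwise.}\end{cases}
\end{equation}
\item[(b)] If $\cE=\cE(\ell_{0,n})$ with $\ell_{0,n}\to0$, and $\sigma=\sigma_{\max}$, then $\sqrt{2\log n}\,L/\sigma\to2\log(1/\ell)$.
\item[(c)] If $\cE=\cE(\ell_{0,n})$ with $1\wedge\{\log(1/\ell_{0,n})/\log n\}\to\beta\in[0,1]$, then
\[
L\to2\sigma\max_{1\le s\le s_*}\sqrt{2(s^2-1)\log\frac1{\ell s}},\qquad s_*\coloneqq\min\Bigl\{\frac{\sigma_{\max}}\sigma,\ \frac1\ell,\ \frac1{\sqrt{1-\beta}}\Bigr\}.
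\]
\end{itemize}
In each case, the interval of Section~\ref{sec:construction} attains the limit.
\end{Theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{@{}llcl@{}}
\toprule
Scale & Set of bands & Previous order & Asymptotic value of $L/\sigma$\\
\midrule
Known or unknown & $\{(\ell,u)\}$, $\ell<u$ & $1/\sqrt{\log n}$ & $\log(u/\ell)/\sqrt{2\log n}$\\
Known & $\cE_{n,\alpha}$ or $\cE_n'$ & $1/\sqrt{\log n}$ & $2\log(1/\ell)/\sqrt{2\log n}$\\
Unknown & $\cE_{n,\alpha}$ or $\cE_n'$ & $1$ & $2\max_{1\le s\le s_*}\sqrt{2(s^2-1)\log(1/(\ell s))}$\\
Unknown & $\cE(\ell_0)$, $\ell_0$ fixed & --- & $\min\{2B,\log(1/\ell_0)\}/\sqrt{2\log n}$\\
\bottomrule
\end{tabular}
\caption{The orders given by \citet{ma2026} and the values from Theorem~\ref{thm:exact}, for fixed $\alpha$ and fixed $0<\ell_0<\ell<1$. When the scale is unknown, $\sigma$ is interior to $\cS$.}
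\label{tab:rates}
\end{table}

Table~\ref{tab:rates} collects the main special cases. With a known band, ignorance of $\sigma$ costs nothing even in the leading constant. With a known scale and $u=1$, ignorance of the band costs exactly a factor of two. When both are unknown and $\sigma<\sigma_{\max}$, $\ell<1$, part (c) shows that $L\to0$ if and only if $\beta=0$. Theorem~\ref{thm:exact} does not identify the constant when its limit is zero, as happens for known MCAR data.

\subsection{Construction of the confidence interval}\label{sec:construction}

Let $\hn(I)$ be the number of recorded values in $I\subseteq\R$, and let $\hn\coloneqq\hn(\R)$. Write $Z_{(1)}\le\dots\le Z_{(\hn)}$ for these values, with $Z_{(0)}\coloneqq-\infty$. Define
\begin{gather*}
\pen(I)\coloneqq k+\log\frac{\hn+1}{\hn(I)+1},\qquad
w_{ij}\coloneqq\frac{j-i}e\Bigl(\frac\alpha{16j^3}\Bigr)^{1/(j-i)},\\
d\coloneqq\Bigl\lceil\frac{\delta^2k}{32}\Bigr\rceil,\qquad
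\bar w\coloneqq\Bigl(1+\frac{2\delta}3\Bigr)\log\frac{16}{\delta\alpha}.
\end{gather*}
Let $J\coloneqq[Z_{(d)},Z_{(\hn+1-d)}]$ if $\hn\ge2d$, and $J\coloneqq\emptyset$ otherwise. Let $C_*$ be the universal constant in Lemma~\ref{lem:event}, which we have not tried to optimise. A candidate $(\theta',\sigma',\ell',u')\in\R\times\cS\times\cE$, with $P'\coloneqq N(\theta',\sigma'^2)$, is \emph{accepted} if:
\begin{itemize}
\item[(i)] for every interval $I$,
\[
\sqrt{n\ell'P'(I)}-C_*\sqrt{\pen(I)}\le\sqrt{\hn(I)}\le\sqrt{nu'P'(I)}+C_*\sqrt{\pen(I)};
\]
\item[(ii)] $nu'P'\bigl((Z_{(i)},Z_{(j)})\bigr)\ge w_{ij}$ for all $0\le i<j\le\hn$, and likewise with the observations ranked from the right;
\item[(iii)] $n\ell'P'(\R\setminus J)\le\bar w$.
\end{itemize}
Our confidence interval is the smallest closed interval containing every accepted $\theta'$.\footnote{Its endpoints are extrema over projections of Borel sets, and hence are universally measurable.}

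The intervals of \citet{ma2026} use half-lines and a uniform bound on the empirical distribution function. Condition (i) departs from this in two ways. It remains informative for sets of probability close to $1/n$, which gives the exact constants. It also uses bounded intervals, on which a Gaussian with a very large scale has too little mass to explain the data; this removes the need for $\sigma_{\max}$. Conditions (ii) and (iii) deal with small counts, and locate the phase transition.

\appendix

\section{Proof of Theorem~\ref{thm:rates}}

In the appendices, constants may depend on $\delta$ unless they are called universal, and we use Lemma~\ref{lem:elementary} without comment. By equivariance, the truth is $P\coloneqq N(0,1)$. A competitor is written $P'=N(r,s^2)$, with density $\psi$ and band $(\ell',u')$. We put $a\coloneqq\log(1+K)$, with subscripts as for $K$, and
\[
T\coloneqq\sqrt{\log(eu/\nu)} .
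\]
Note that $k>1$, $0\le\tau_-<\nu<\tau_+$, $\bar w\asymp k$ and $\bar w\le(1-\delta/4)n\tau_+$.

\subsection{Upper bound}

Let $p\coloneqq M(\R)$ and $\Pi(z)\coloneqq k+\log_+\{(np+1)/(z+1)\}$ for $z\ge0$. Since $v\mapsto\log(1+v^2)$ is $1$-Lipschitz and $\Pi\ge1$,
\begin{equation}\label{eq:self}
|\sqrt z-\sqrt w|\lesssim\sqrt{\Pi(z)}\quad\text{implies}\quad\Pi(z)\asymp\Pi(w).
\end{equation}
We also need a binomial bound. If $\bar w\le\mu\le n$ and $X\sim\mathrm{Bin}(n,\mu/n)$, then Markov's inequality for $(\delta/4)^X$ and the bound $\log(4/\delta)\le4/\delta$ give
\begin{equation}\label{eq:chernoff}
\PP\Bigl(X\le1+\frac{\delta^2\mu}{16}\Bigr)\le\Bigl(\frac4\delta\Bigr)^{1+\delta^2\mu/16}e^{-(1-\delta/4)\mu}\le\frac4\delta e^{-(1-\delta/2)\mu}\le\frac\alpha4 .
\end{equation}

\begin{Lemma}\label{lem:event}
There is a universal constant $C_*$ with the following property. If $M$ has a density on $\R$, then there is an event $E$ with $\PP_M(E)\ge1-3\alpha/4$ on which (i)--(iii) hold with $M$ in place of both $\ell'P'$ and $u'P'$, and on which $\pen(I)\asymp\Pi(nM(I))$ for every interval $I$, with universal constants.
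\end{Lemma}

\begin{proof}
Generate the data from independent uniform variables $V_1,\dots,V_n$, applying the quantile transform of $M$ if $V_i<p$ and returning $\star$ otherwise. An interval $I\subseteq\R$ then corresponds to a subinterval of $[0,p]$ of length $M(I)$.

\emph{Condition (i).} For an integer $g\ge0$, consider the $2^g$ blocks $[j2^{-g}p,(j+2)2^{-g}p]\cap[0,p]$ with $0\le j<2^g$. Every subinterval of $[0,p]$ of length at most $2^{-g}p$ lies in one of them. Let $\mu_g\coloneqq2^{1-g}np$ and $x_g\coloneqq\log(32/\alpha)+2g$. Apply Bernstein's inequality to the number of points in a block. Conditionally on this number, apply inside the block the inequality of \citet{massart1990}: the empirical distribution function of $N$ independent observations has uniform error at most $\sqrt{x/(2N)}$ with probability at least $1-2e^{-x}$. It follows that, with probability at least $1-4e^{-x_g}$, all intervals $I$ in the block satisfy
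\[
|\hn(I)-nM(I)|\lesssim\sqrt{\mu_gx_g}+x_g .
\]
The total failure probability is at most $\sum_g2^{g+2}e^{-x_g}\le\alpha/4$.

Given $I$, let $z\coloneqq nM(I)$, and take the largest $g$ with $2^{-g}(np+1)\ge z+1$. Then $M(I)\le2^{-g}p$, $\mu_g\le4(z+1)$ and $x_g\lesssim\Pi(z)$. Hence $|\hn(I)-z|\lesssim\sqrt{z\Pi(z)}+\Pi(z)$, and so $|\sqrt{\hn(I)}-\sqrt z|\lesssim\sqrt{\Pi(z)}$. Using this for both $I$ and $\R$, the Lipschitz bound above gives $|\pen(I)-\Pi(z)|\lesssim\sqrt{\Pi(z)}$. As $\pen(I)\ge1$, we obtain $\pen(I)\asymp\Pi(z)$, and (i) follows.

\emph{Condition (ii).} For $j\le\hn$, we have $M((Z_{(i)},Z_{(j)}))=V_{(j)}-V_{(i)}$, where $V_{(0)}\coloneqq0$. This difference is distributed as $V_{(j-i)}$, and $\PP(V_{(g)}<w/n)\le\binom ng(w/n)^g\le(ew/g)^g$. So the pair $(i,j)$ fails with probability at most $\alpha/(16j^3)$. The sum over all pairs and both rankings is at most $\alpha/4$.

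\emph{Condition (iii).} We may assume that $\bar w<n$. Given $\hn$, the $\hn+1$ spacings in $[0,p]$ are exchangeable, so $M(\R\setminus J)$ is distributed as $V_{(2d)}\wedge p$. Thus (iii) fails with probability at most $\PP\{\mathrm{Bin}(n,\bar w/n)\le2d-1\}$, which is at most $\alpha/4$ by~\eqref{eq:chernoff}.
\end{proof}

By~\eqref{eq:model}, the true parameter is accepted on $E$, so our interval is valid. Moreover, on $E$, every accepted candidate satisfies
\begin{equation}\label{eq:pop}
\sqrt{n\ell'P'(I)}-C\sqrt{\Pi(nM(I))}\le\sqrt{nM(I)}\le\sqrt{nu'P'(I)}+C\sqrt{\Pi(nM(I))}
\end{equation}
for all intervals $I$, with $C$ universal. The next lemma turns inequalities of this form into bounds on the mean and the scale.

\begin{Lemma}\label{lem:necessary}
For each $C_2>0$, there exists $C_1\ge2$ such that the following holds. Let $x\ge C_1\nu$ and $y\ge0$, and let $K,t,f$ be evaluated at $(x,y)$. Suppose that $Q=N(r,s^2)$ satisfies
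\begin{equation}\label{eq:dom}
\sqrt{yQ(I)}\ge\sqrt{xP(I)}-C_2\sqrt{\nu\{t^2+\log(1/P(I))\}}
\end{equation}
for all non-degenerate intervals $I$. If $s\le1$, then $|r|/s+(1/s-1)t\lesssim_{C_2}f$. If $s\ge1$, then $s\lesssim1+K$ and $|r|\lesssim_{C_2}f+G((s-1)\wedge K,K)$.
\end{Lemma}

\begin{proof}
Let $\kappa\coloneqq K\wedge1$. Then $\kappa\ge\sqrt{\nu/x}$, so $e^{t^2}\le4x\kappa^2/\nu$. Suppose that $P(I)\ge\bar\Phi(t/2)$, so that $P(I)\gtrsim e^{-t^2/4}$. The ratio $\xi$ of the second term to the first on the right of~\eqref{eq:dom} satisfies
\[
\xi^2\lesssim\frac\nu x\,t^2e^{t^2/4}\lesssim\frac\nu x\,e^{t^2/2}\lesssim\kappa\sqrt{\nu/x}.
\]
Hence $\xi\lesssim\kappa\lesssim a$, and $\xi\le1/2$ if $C_1$ is large enough. Since $y/x\le1+K$, we obtain
\begin{equation}\label{eq:mult}
Q(I)\ge e^{-Ca}P(I)\qquad\text{and}\qquad Q(I)\ge\frac{P(I)}{4(1+K)} .
\end{equation}

Assume by symmetry that $r\ge0$, and take $I=(-\infty,-z]$ with $0\le z\le t/2$. Then $\bar\Phi((z+r)/s)\ge e^{-Ca}\bar\Phi(z)$. Integrating the hazard bound $\phi(v)/\bar\Phi(v)\ge(1+v)/2$ shows that $\Delta\coloneqq((z+r)/s-z)_+$ satisfies $\Delta(1+z)+\Delta^2\lesssim a$. Therefore
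\begin{equation}\label{eq:half}
r\le(s-1)z+\frac{Csa}{1+z+\sqrt a}\qquad\text{for }0\le z\le t/2 .
\end{equation}
For $s\le1$, the choice $z=t/2$ proves the claim.

Now let $s>1$ and $h\coloneqq(s-1)\wedge K$. If $s\le2$, then $z=(t/2)\wedge\sqrt{a/(s-1)}$ gives $r\lesssim f+\sqrt{(s-1)a}$, while $z=0$ gives $r\lesssim a\le\sqrt{Ka}$. Thus $r\lesssim f+\sqrt{ha}\le f+G(h,K)$.

If $s>2$, apply~\eqref{eq:mult} to $I=[-1/2,1/2]$, which has $P(I)\ge\bar\Phi(1/2)\ge\bar\Phi(t/2)$. The density of $Q$ is then $\gtrsim1/(1+K)$ at some point of $I$. By Lemma~\ref{lem:density}, $s\lesssim1+K$ and $r\lesssim1+G(h,K)$. This suffices if $K\ge1$, because then $G(h,K)\ge G(1,1)$. If $K<1$, then $s\lesssim1$ and $h=K$, and~\eqref{eq:half} with $z=0$ gives $r\lesssim K\lesssim G(h,K)$.
\end{proof}

Call a level $x>\tau_+$ \emph{regular} if $x/\nu\ge C_1\vee\sqrt{u/\nu}$, where $C_1$ corresponds to the universal constant $C_2$ that arises in the next proof. If $x>\tau_+$ is not regular, then $K(x,u)\gtrsim1$ and $1+K(x,u)\gtrsim\sqrt{u/\nu}$. In that case $a\gtrsim T^2\gtrsim t^2$ at $(x,u)$, and so
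\begin{equation}\label{eq:irregular}
f(x,u)\gtrsim T\qquad\text{if }x>\tau_+\text{ is not regular.}
\end{equation}
Finally, define $z_0$ by $P([-z_0,z_0])=1-\delta/4$, and let $\mu\coloneqq nM([-z_0,z_0])\ge(1-\delta/4)n\ell\ge\bar w$. By~\eqref{eq:chernoff}, the event $E'\coloneqq\{\hn([-z_0,z_0])>1+\delta^2\mu/16\}$ has probability at least $1-\alpha/4$.

\begin{Proposition}\label{prop:accepted}
Let $\ell>\tau_+$. On $E\cap E'$, every accepted candidate $(r,s,\ell',u')$ has the following properties.
\begin{itemize}
\item[(a)] Suppose that $\ell$ is regular. If $s\le1$, then $|r|+(1-s)t_1\lesssim f_1$. If $s\ge1$, then $s\lesssim1+K_1$ and $|r|\lesssim f_1+G((s-1)\wedge K_1,K_1)$.
\item[(b)] Suppose that $\ell'>\tau_+$. Then $|r|\lesssim T$. If $s\ge1$, then $|r|+(s-1)t_2\lesssim f_2$. If $s\le1$, then $|r|\lesssim f_2+G((1-s)\wedge K_2,K_2)$.
\item[(c)] In all cases, $|r|\lesssim(s\vee1)(T+f_1)$.
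\item[(d)] If $s>2$ and $n\ell\ge\log\log(eu/\ell)$, then $|r|\lesssim T+G((s-1)\wedge K_1,K_1)$.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) Let $w\coloneqq n\ell P(I)\le nM(I)$. Since $\Pi$ is decreasing, \eqref{eq:pop} gives $\sqrt{nu'P'(I)}\ge\sqrt w-C\sqrt{\Pi(w)}$, and
\[
\Pi(w)\le k+\log(p/\ell)+\log(1/P(I)).
\]
Regularity gives $p/\ell\le u/\ell\le\ell/\nu$, while~\eqref{eq:pop} with $I=\R$ gives $p/\ell\lesssim1+K_1$. Using the first bound if $K_1\ge1$ and the second otherwise, we find that $\log(p/\ell)\lesssim t_1^2$. So~\eqref{eq:dom} holds for $(x,y)=(\ell,u')$ with a universal $C_2$, and Lemma~\ref{lem:necessary} applies.

For the remaining parts, we first locate $J$. Since $nM(\R)>\bar w$, condition (iii) for $M$ shows that $J\ne\emptyset$. Since $w_{0d}\gtrsim k$, condition (ii) for $M$ gives $u\Phi(Z_{(d)})\gtrsim\nu$, and similarly on the right. Hence $J\subseteq[-CT,CT]$.

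(b) By (iii), $P'(J)\ge\delta/4$, so $s\lesssim T$ and $|r|\lesssim T$. Also by (iii), $\bar\Phi(CT/s)\le P'(\R\setminus J)\lesssim\nu/\ell'$, so $t_2^2\le\log(e+\ell'/\nu)\lesssim T^2/s^2$. Thus $|r|+st_2\lesssim T$. By~\eqref{eq:irregular}, this proves (b) if $\ell'$ is not regular.

Suppose that $\ell'$ is regular, and let $w\coloneqq n\ell'P'(I)$. We claim that
\[
\sqrt{nuP(I)}\ge\sqrt{nM(I)}\ge\sqrt w-C\sqrt{\Pi(w)} .
\]
This is trivial if $nM(I)\ge w$, and otherwise follows from~\eqref{eq:pop} and~\eqref{eq:self}. Moreover, $p/\ell'\le u/\ell'\le(1+K_2)\wedge(\ell'/\nu)$, so $\log_+(p/\ell')\lesssim t_2^2$. After standardising $P'$, we may therefore apply Lemma~\ref{lem:necessary} with $(x,y)=(\ell',u)$ and $Q=N(-r/s,1/s^2)$. For $s\ge1$ this is the claim. For $s\le1$, it gives
\[
|r|\lesssim f_2+sG\bigl((1/s-1)\wedge K_2,K_2\bigr)\le f_2+G\bigl((1-s)\wedge K_2,K_2\bigr).
\]

(c) Condition (ii) with $(i,j)=(0,d)$ gives $u'\Phi((Z_{(d)}-r)/s)\gtrsim\nu$. Together with its mirror image, this yields $|r|\lesssim T+s\sqrt{\log(e+u'/\nu)}$. Now $u'\le\ell(1+K_1)$, so $\sqrt{\log(e+u'/\nu)}\lesssim T+\sqrt{a_1}$. Finally, $\sqrt{a_1}\lesssim f_1+t_1\lesssim f_1+T$.

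(d) Note that $w_{ij}\gtrsim j-i$ whenever $k+\log j\lesssim j-i$. If $\hn>4Tn\ell$, take $(i,j)=(d,\hn+1-d)$. Since $d\vee k\le n\ell$, we have $j-i\ge\hn/2$, and (ii) gives $u'P'(J)\gtrsim T\ell$.

If $\hn\le4Tn\ell$, let $i$ and $j$ index the first and last observations in $[-z_0,z_0]$. On $E'$, we have $j-i\gtrsim n\ell\ge k$. Also $T^2\le\log(eu/\ell)\{1+\log(n\ell)\}$, so the hypothesis implies that $\log\hn\lesssim n\ell$. Hence (ii) gives $u'P'([-z_0,z_0])\gtrsim\ell$.

In both cases, $\psi(v)\gtrsim\ell/u'\ge1/(1+K_1)$ for some $v$ with $|v|\lesssim T$. Now apply Lemma~\ref{lem:density}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:rates}]
Since $\PP_M(E\cap E')\ge1-\alpha$, it suffices to bound $|r|$ for accepted candidates on this event.

Suppose first that $\ell$ is regular. If $\ell'\le\tau_+$, then Proposition~\ref{prop:accepted}(a) gives $|r|\lesssim R_0$. Let $\ell'>\tau_+$, and combine parts (a) and (b). If $s\ge1$, then $(s-1)\wedge K_1\lesssim h_1$, so $|r|\lesssim f_2\wedge\{f_1+G(h_1,K_1)\}\lesssim R_1$. If $s\le1$, then $(1-s)\wedge K_2\lesssim h_2$, so $|r|\lesssim f_1\wedge\{f_2+G(h_2,K_2)\}\lesssim R_1$.

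Now suppose that $\ell$ is not regular. The true band has $R_1=f(\ell,u)$, so $T\lesssim R(\tau_+)$ by~\eqref{eq:irregular}. If $\ell'>\tau_+$, then part (b) gives $|r|\lesssim R(\tau_+)$. If $\ell'\le\tau_+$, then part (c) gives $|r|\lesssim(s\vee1)R(\tau_+)$, which proves the bound involving $\sigma_{\max}$. When $n\ell\ge\log\log(eu/\ell)$, use part (c) for $s\le2$ and part (d) for $s>2$ to obtain $|r|\lesssim T+R_0\lesssim R(\tau_+)$.
\end{proof}

\subsection{Lower bound}

The first lemma reduces the problem to finding a close pair of distributions. It also shows that a lower level below $\tau_-$ may be replaced by zero.

\begin{Lemma}\label{lem:testing}
Let $s\in\cS$ and $(\ell',u')\in\cE$. Put $\ell^*\coloneqq0$ if $\ell'\le\tau_-$, and $\ell^*\coloneqq\ell'$ otherwise. If $M\in\cM(0,1,\ell,u)$ and $M'\in\cM(r,s,\ell^*,u')$ satisfy $H^2(M,M')\le\delta\nu/250$, then $L\ge|r|$.
\end{Lemma}

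\begin{proof}
We first show that every valid interval has $\PP_{M'}(r\notin\CI)\le\alpha^\delta/3$. If $\ell'>\tau_-$, this holds because $\alpha\le\alpha^\delta/3$. Otherwise, let $m'$ be the density of $M'$, and let $M''\in\cM(r,s,\ell',u')$ have density $\ell'\psi\vee(1-\ell')m'$. Then $M''(\R)\le\ell'+(1-\ell')M'(\R)$, so $M''\ge(1-\ell')M'$ on all of $\R\cup\{\star\}$. Hence $\PP_{M'}(r\notin\CI)\le\alpha/(1-\ell')^n\le\alpha^\delta/3$.

Suppose that $L<|r|$. Then for every $\xi>0$, some valid interval has $\PP_M(r\in\CI)\le2\alpha+\xi$. If a test has error probabilities at most $e_1$ and $e_2$, with $e_1+e_2\le1$, then by Cauchy--Schwarz the Hellinger affinity is at most $\sqrt{e_1(1-e_2)}+\sqrt{e_2(1-e_1)}$. Take $e_1=2\alpha+\xi$ and $e_2=\alpha^\delta/3$, and let $\xi\to0$. As $2\alpha\le1/2$ and $e_2\le1/3$, the affinity of the two product measures is at most
\[
0.99\wedge2\alpha^{\delta/2}\le0.99^{0.99}(2\alpha^{\delta/2})^{0.01}\le\alpha^{\delta/200}.
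\]
But this affinity equals $(1-H^2/2)^n\ge e^{-nH^2}\ge\alpha^{\delta/250}$, a contradiction.
\end{proof}

The atom at $\star$ can dominate the Hellinger distance when few observations are missing, so we make the two atoms equal. For probability densities $\psi_1,\psi_2$ and $0\le x<y$, define
\[
D(x\psi_1,y\psi_2)\coloneqq\int\bigl(\sqrt{x\psi_1}-\sqrt{y\psi_2}\bigr)_+^2+\frac{\int(x\psi_1-y\psi_2)_+}{y-x}\int\bigl(\sqrt{x\psi_1}-\sqrt{y\psi_2}\bigr)^2 .
\]

\begin{Lemma}\label{lem:pair}
If $\ell<u'$ and $\ell'<u$, then there exist $M\in\cM(0,1,\ell,u)$ and $M'\in\cM(r,s,\ell',u')$ with $H^2(M,M')\le D(\ell\phi,u'\psi)+D(\ell'\psi,u\phi)$.
\end{Lemma}

\begin{proof}
Let $g\coloneqq\ell\phi\vee\ell'\psi$, $m\coloneqq g\wedge u\phi$ and $m'\coloneqq g\wedge u'\psi$. These densities lie in their respective bands. We have $(m,m')=(\ell\phi,u'\psi)$ where $\ell\phi>u'\psi$, and $(m,m')=(u\phi,\ell'\psi)$ where $\ell'\psi>u\phi$; elsewhere $m=m'$. Thus $\int(\sqrt m-\sqrt{m'})^2$ is the sum of the first terms of the two quantities $D$.

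Suppose that $\Delta\coloneqq\int(m-m')\ge0$; the other case is symmetric. Replace $(m,m')$ by $(1-w)(m,m')+w(\ell\phi,u'\psi)$, where
\[
w\coloneqq\frac\Delta{\Delta+u'-\ell}\le\frac{\int(\ell\phi-u'\psi)_+}{u'-\ell}.
\]
The new densities lie in their bands and have equal integrals, so the atoms agree. The result follows from the joint convexity of $(v,v')\mapsto(\sqrt v-\sqrt{v'})^2$.
\end{proof}

\begin{Lemma}\label{lem:sufficient}
There exists $c=c(\delta)\in(0,1/3]$ such that the following holds. Let $x>0$ and $y\ge x+\sqrt{\nu x}$, let $K,t,f$ be evaluated at $(x,y)$, and let $\psi_j\coloneqq\phi_{(\theta_j,\sigma_j)}$. Then $D(x\psi_1,y\psi_2)\le\delta\nu/500$ under either of these conditions:
\begin{itemize}
\item[(a)] $0\le\sigma_1/\sigma_2-1\le cf/t$ and $|\theta_1-\theta_2|\le c\sigma_2f$;
\item[(b)] $0<\sigma_2/\sigma_1-1\le cK$ and $|\theta_1-\theta_2|\le c\sigma_1G(\sigma_2/\sigma_1-1,K)$.
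\end{itemize}
\end{Lemma}

\begin{proof}
Standardise so that $\psi_1=\phi$ and $\psi_2=\phi_{(r,s)}$. The hypothesis on $y$ gives $K/2\le y/x-1\le K$, and so $a\le2\log(y/x)$.

(b) By~\eqref{eq:sup} and the concavity of the logarithm,
\[
\sup\log\frac{\psi_1}{\psi_2}\le\log s+\frac{c^2}2\log\Bigl(1+\frac Ks\Bigr)\le\log\Bigl(s+\frac{c^2K}2\Bigr)\le\log\Bigl(1+\frac K2\Bigr)\le\log\frac yx .
\]
Hence $D=0$.

(a) Let $\zeta\coloneqq1/s-1$ and $\rho\coloneqq|r|/s$. Fix $A\ge2$, to be chosen below, and let $c\le1/(8A^2)$. For $v\in\R$, put $z\coloneqq1\vee\{|v|/(At)\}$ and $b\coloneqq\zeta|v|+\rho\le2cAzf$. Then
\[
\log\frac{\psi_1(v)}{\psi_2(v)}\le b|v|+\frac{b^2}2\le2cA^2z^2(ft+f^2)\le4cA^2z^2a\le z^2\log\frac yx .
\]
With $\kappa\coloneqq K\wedge1$, it follows that
\[
\Bigl(1-\frac{y\psi_2(v)}{x\psi_1(v)}\Bigr)_+\le\kappa v^2\,\mathbf 1_{\{|v|>At\}} .
\]
Next, we claim that $\int(\sqrt{x\psi_1}-\sqrt{y\psi_2})^2\lesssim\kappa(y-x)$. If $y\ge2x$, then $\kappa=1$ and the integral is at most $x+y\le3(y-x)$. If $y<2x$, then $K\le2$ and $H^2(\psi_1,\psi_2)\le\mathrm{KL}(\psi_1,\psi_2)\le\zeta^2+\rho^2\lesssim K^2$. The integral equals $(\sqrt y-\sqrt x)^2+\sqrt{xy}\,H^2(\psi_1,\psi_2)\lesssim xK^2$, which proves the claim.

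Combining these bounds, and using $e^{t^2}\ge x\kappa^2/\nu$ and $t\ge1$,
\[
D\lesssim x\kappa^2\int_{|v|>At}v^4\phi(v)\,\mathrm dv\lesssim x\kappa^2e^{-A^2t^2/4}\le\nu e^{1-A^2/4},
\]
with universal constants. It remains to take $A$ large enough, depending on $\delta$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:rates}]
The MCAR distributions with densities $\ell\phi$ and $\ell\phi_{(r,1)}$ have $H^2\le\ell r^2/4$, so Lemma~\ref{lem:testing} gives $L\gtrsim\sqrt{\nu/\ell}$.

Fix $(\ell',u')\in\cE$, and note that $R_1\le R_0\le K_1$ and $R_1\le K_2$. If $u'<\ell+\sqrt{\nu\ell}$, then $K_1\le2\sqrt{\nu/\ell}$, and there is nothing more to prove. If $u<\ell'+\sqrt{\nu\ell'}$, then $\ell'\ge\ell/4>\nu/4$ and $R_1\le K_2\le4\sqrt{\nu/\ell}$, which settles this case when $\ell'>\tau_-$.

In the remaining cases with $\ell'>\tau_-$, Lemma~\ref{lem:sufficient} is available at both $(\ell,u')$ and $(\ell',u)$. The table below lists three competitors, and the condition in that lemma which bounds each $D$. We omit the second row if $h_1=0$ and the third if $h_2=0$.
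\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{llcc}
s&r&D(\ell\phi,u'\psi)&D(\ell'\psi,u\phi)\\\hline
1&c(f_1\wedge f_2)&\text{(a)}&\text{(a)}\\
1+ch_1&c^2\{f_2\wedge G(h_1,K_1)\}&\text{(b)}&\text{(a)}\\
(1+ch_2)^{-1}&c^2s\{f_1\wedge G(h_2,K_2)\}&\text{(a)}&\text{(b)}
\end{array}
\]
Here we used $G(ch,K)\ge cG(h,K)$. In each row, $s\in\cS$ and $s\ge1/2$. Lemmas~\ref{lem:testing} and~\ref{lem:pair} therefore give $L\gtrsim R_1$.

If $\ell'\le\tau_-$ and $u'\ge\ell+\sqrt{\nu\ell}$, apply Lemma~\ref{lem:pair} to the band $(0,u')$, for which the second $D$ vanishes. The competitors $(r,s)=(cf_1,1)$ and $(r,s)=(c^2G(h_0,K_1),1+ch_0)$ then give $L\gtrsim R_0$. Taking the supremum over $\cE$ completes the proof.
\end{proof}

\section{Proof of Corollary~\ref{cor:cases}}

For (a), we have $K_1=K_2$, $f_1=f_2$ and $R_1=f(\ell,u)$. Since enlarging a known band cannot decrease $L$, part (a) also shows that $f(\ell,u)\lesssim f(\ell,1)$, and that $f(\ell,u)\lesssim f(\ell_0,u)$ if $\tau_+<\ell_0\le\ell$.

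An interval is valid for $\cE(\ell_0)$ if and only if it is valid for the single band $(\ell_0,1)$. We may therefore apply Theorem~\ref{thm:rates} to the set $\{(\ell,u),(\ell_0,1)\}$, and by the previous paragraph only its second member matters. For this member, $K_1=K$ and $h_0=h$.

(b) The rate is $R_0$. The set $\cE_n'$ is covered because $(1-1/(2n))^n\ge1/2\ge3\alpha^{5/6}$. If $\sigma_{\max}=\infty$, then $G(h,K)=G(K,K)\asymp K\ge f(\ell,1)$.

(c) Here $\ell_0>\tau_+$ and $\ell_0\asymp\nu$, so $t_2\asymp1$, $a_2\asymp T^2$, $f_2\asymp T$ and $h_1\asymp h\wedge T$. If $h>T$, then $K>T$ and $G(T,K)\gtrsim T$. So in all cases $f_2\wedge G(h_1,K)\asymp T\wedge G(h,K)$. Since $h_2\le1$, we have $G(h_2,K_2)\lesssim\sqrt{a_2}\lesssim T$, so the third term of $R_1$ is dominated by the first.

(d) Let $\lambda\coloneqq\log(e/\nu)$, and allow constants to depend on $\ell_0$. Then $K\asymp\epsilon_++\sqrt\nu\lesssim1$, $K_2\asymp1$, $t_2^2\asymp\lambda$ and $f_2\asymp\lambda^{-1/2}$. Hence $h_1\asymp K\wedge\lambda^{-1}$ and
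\[
G(h_1,K)\asymp K\wedge\sqrt{K/\lambda}\lesssim f_2 .
\]
This quantity dominates $f_1\le K/t_1$, because $t_1^2\gtrsim\lambda$ when $K\ge1/\lambda$. So it is the order of $R_1$, and the stated form follows from $\sqrt\nu\lesssim1/\lambda$.\qed

\section{Proof of Theorem~\ref{thm:exact}}

Let $\omega\coloneqq\sqrt{2\log n}$. If $r=\rho/\omega$ and $s=1+\eta/\omega^2$, then
\begin{equation}\label{eq:expansion}
\log\frac{\phi_{(r,s)}(z\omega)}{\phi(z\omega)}=\rho z+\eta z^2+o(1),
\end{equation}
uniformly for bounded $\rho,\eta,z$.

\subsection{Upper bounds}

Take any sequence of true distributions $M$, of samples in $E\cap E'$ and of accepted candidates. We pass to subsequences freely. For large $n$, every level bounded away from zero is regular, and $\Pi\le k+\log(n+1)=n^{o(1)}$. For $x$ bounded away from zero and $y\le1$, we have $f\lesssim\omega^{-1}$ and $f/t\lesssim\omega^{-2}$. Indeed, either $K\le n^{-1/4}$, or $t\gtrsim\omega$ and $a\lesssim1$.

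(a) Consider two accepted candidates $P_j=N(r_j,s_j^2)$, $j\in\{1,2\}$, and let $P_3\coloneqq P$. Use Proposition~\ref{prop:accepted}(a) if $s_j\le1$, and Proposition~\ref{prop:accepted}(b) if $s_j\ge1$. These show that $\omega r_j$ and $\omega^2(s_j-1)$ are bounded. We may thus assume that they converge to $\rho_j$ and $\eta_j\in\mathcal T$, and that the bands converge to $(\ell_j,u_j)\in\cE$.

Fix $|z|<1$ and let $I\coloneqq[z\omega,z\omega+1/\omega]$. Then $nM(I)=n^{1-z^2+o(1)}$, which is of larger order than $\Pi$. By~\eqref{eq:pop} and~\eqref{eq:model},
\[
(1-o(1))\,\ell_iP_i(I)\le M(I)\le(1+o(1))\,u_jP_j(I)\qquad\text{for }i,j\in\{1,2,3\}.
\]
Dividing by $P(I)$ and using~\eqref{eq:expansion} gives~\eqref{eq:limit} for $|z|<1$, and hence for $|z|\le1$. So $\rho_1-\rho_2\le\Lambda$.

(b) Now $s\le1$, so Proposition~\ref{prop:accepted}(a) alone gives convergence to some $\rho$ and $\eta\le0$. The right-hand inequality in~\eqref{eq:pop} gives $\rho z+\eta z^2\ge\log\ell$ on $[-1,1]$, as above. Taking $z=\pm1$ shows that $|\rho|\le\log(1/\ell)$.

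(c) By Proposition~\ref{prop:accepted}(a), candidates with $s\le1$ have $r\to0$, and those with $s\ge1$ have bounded $(r,s)$. Let $(r,s)$ be a limit point of the latter. Applying~\eqref{eq:pop} to fixed intervals gives $\ell\phi\le\phi_{(r,s)}$. If $s=1$, this forces $r=0$. If $s>1$, then~\eqref{eq:sup} gives $s\le1/\ell$ and $r^2\le2(s^2-1)\log(1/(\ell s))$.

If $\beta<1$, take $I=[z\omega,\infty)$ with $z>1$. Then $nM(I)\to0$, so~\eqref{eq:pop} gives $n^{1-\beta-z^2/s^2+o(1)}\le n^{o(1)}$. Letting $z\downarrow1$ yields $s\le(1-\beta)^{-1/2}$. Thus $s\le s_*$ in all cases, and the bound follows.

\subsection{Lower bounds}

We use three distributions at once. Let $\psi_1,\psi_2$ be Gaussian densities with means $r_1,r_2$, scales in $\cS$ and bands $(\ell_1,u_1),(\ell_2,u_2)\in\cE$, and let $(\psi_3,\ell_3,u_3)\coloneqq(\phi,\ell,u)$. Suppose that for some interval $I$,
\begin{equation}\label{eq:three}
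\ell_i\psi_i\le u_j\psi_j\ \text{ on }I\text{ for all }i,j,\qquad\text{and}\qquad n\sum_{i=1}^3\ell_i\int_{\R\setminus I}\psi_i\le\frac1{10}.
\end{equation}
Let $M_j$ have density $\max_i\ell_i\psi_i$ on $I$ and $\ell_j\psi_j$ elsewhere. Each $M_j$ lies in its own model, and the total variation distance between $M_j^{\otimes n}$ and $M_3^{\otimes n}$ is at most $1/10$. Under $M_3$, a valid interval therefore contains both $r_1$ and $r_2$ with probability at least $1-2\alpha-1/5>\alpha$. So~\eqref{eq:three} implies that $L\ge|r_1-r_2|$.

(a) Take a feasible point of~\eqref{eq:limit} with $\rho_1>\rho_2$. Setting $z=0$ shows that $\ell_i\le u_j$. If $\ell_i=u_j$ for some $i\ne j$, then $q_i-q_j$ has a maximum at zero, so $\rho_i=\rho_j$. One of $i,j$ must then be $3$, and we may replace the other by a copy of the truth without changing the objective. This can happen for at most one of the two competitors. Hence we may assume that, for each $i\ne j$, either $\ell_i<u_j$ or both indices represent the truth.

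Fix $\xi\in(0,1)$ and replace each $q_j$ by $\xi q_j$. The constraints with $i\ne j$ and $\ell_i<u_j$ now hold strictly on $[-z_1,z_1]$ for some $z_1>1$. Let $\psi_j$ have mean $\xi\rho_j/\omega$ and scale $1+\xi\eta_j/\omega^2$, and let $I\coloneqq[-z_1\omega,z_1\omega]$. Each $\psi_j$ has mass $n^{-z_1^2+o(1)}$ outside $I$, so~\eqref{eq:expansion} shows that~\eqref{eq:three} holds for large $n$. Thus $\liminf\omega L\ge\xi(\rho_1-\rho_2)$, and $\liminf\omega L\ge\Lambda$.

(b) Shrink $\cS$ to $\{\sigma\}$ and $\cE$ to $\cE(\ell_0)$, for a small fixed $\ell_0>0$. This cannot increase $L$, and the closed form in (a), proved below, then gives $\Lambda=2\log(1/\ell)$.

(c) We may assume that $s_*>1$. Fix $s\in(1,s_*)$ and let $r^2\coloneqq2(s^2-1)\log(1/(\ell s))$. Let $\psi_1,\psi_2$ be the densities of $N(\pm r,s^2)$, both with band $(\ell_{0,n},1)$. By~\eqref{eq:sup}, $\ell\phi\le\psi_j$ everywhere. Since $1-s^{-2}<\beta$, we can choose $z_1>1$ with $z_1^2(1-s^{-2})<\beta$. On $I\coloneqq[-z_1\omega,z_1\omega]$,
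\[
\log(\psi_j/\phi)\le z_1^2(1-s^{-2})\log n+O(\omega)\qquad\text{and}\qquad|\log(\psi_1/\psi_2)|=O(\omega).
\]
As $\ell_{0,n}\le n^{-\beta+o(1)}$, the first part of~\eqref{eq:three} holds for large $n$. The sum in the second part is at most $n^{1-z_1^2+o(1)}+n^{1-\beta-z_1^2/s^2+o(1)}$, which tends to zero. Hence $\liminf L\ge2|r|$.

\subsection{Evaluation of \texorpdfstring{$\Lambda$}{Lambda}}

It is optimal to give both competitors the band $(\ell_0,u_0)$. The constraints become $-b_1\le q_j\le b_2$ and $|q_1-q_2|\le\log(u_0/\ell_0)$ on $[-1,1]$. Let $B$ be the largest $\rho$ for which $-b_1\le\rho z+\eta z^2\le b_2$ on $[-1,1]$ for some $\eta\in\mathcal T$. Then $|\rho_j|\le B$, and evaluating $q_1-q_2$ at $\pm1$ gives $\rho_1-\rho_2\le\log(u_0/\ell_0)$. Conversely, let $q_1$ be an extremal quadratic, shrunk if necessary so that $2\rho_1\le\log(u_0/\ell_0)$, and let $q_2(z)\coloneqq q_1(-z)$. This pair is feasible, so $\Lambda=\min\{2B,\log(u_0/\ell_0)\}$.

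If $\mathcal T=\{0\}$, then clearly $B=b$. Let $\mathcal T=\R$. Replacing $q(z)$ by $-q(-z)$ if necessary, we may assume that $b_1\le b_2$. The constraints $q(1)\le b_2$ and $q(-z)\ge-b_1$ imply that
\[
\rho\le\frac{b_1+b_2z^2}{z+z^2}\qquad\text{for }0<z\le1 .
\]
If $b_2\le3b_1$, take $z=1$; equality holds for the monotone quadratic $q(z)=(b_1+b_2)z/2+(b_2-b_1)z^2/2$. Otherwise, let $\gamma\coloneqq\sqrt{b_1+b_2}-\sqrt{b_1}$ and take $z=\sqrt{b_1}/\gamma$, or let $z\downarrow0$ if $b_1=0$. This gives $\rho\le2\gamma\sqrt{b_1}$, with equality for $q(z)=(\gamma z+\sqrt{b_1})^2-b_1$. This proves~\eqref{eq:B}.\qed

\section{Proof of Proposition~\ref{prop:loglog}}

The bound on $R$ holds because $R_1\le R_0\le K(\ell,1)$ for every band. For the lower bound, we hide the true Gaussian in a flat background. Let $\lambda\coloneqq n\ell$, $W\coloneqq\frac12\sqrt{\log n}$ and $b\coloneqq\lambda^2/(n\log W)$, and take $n$ large throughout.

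For $|\theta|\le W/2$, let $M_\theta$ have density $\ell\phi_{(\theta,1)}+b\mathbf 1_{[-W,W]}$. On $[-W,W]$ we have $\phi_{(\theta,1)}\ge\phi(3W/2)\asymp n^{-9/32}$, which exceeds $2b$. So $M_\theta\in\cM(\theta,1,\ell,1)$.

Let $M'$ have density $b\mathbf 1_{[-W,W]}$, and put $s\coloneqq1/(20b)\ge W$. Both densities $\phi_{(\pm s,s)}$ are at least $\phi(2)/s\ge b$ on $[-W,W]$, so $M'\in\cM(\pm s,s,0,1)$. Hence any valid interval satisfies $\PP_{M'}(|\CI|\ge2s)\ge1-2\alpha\ge1/2$.

Obtain $\tilde M_\theta$ from $M_\theta$ by moving the mass outside $[-W,W]$ to $\star$. This changes the $n$-fold product by at most $2\lambda\bar\Phi(W/2)=o(1)$ in total variation. Moreover,
\[
\int\frac{\mathrm d\tilde M_\theta\,\mathrm d\tilde M_{\theta'}}{\mathrm dM'}\le1+\frac{\ell^2}b\int\phi_{(\theta,1)}\phi_{(\theta',1)}+2\ell^2\le1+\frac{\log W}{3n}e^{-(\theta-\theta')^2/4}+2\ell^2 .
\]
Let $\theta,\theta'$ be independent and uniform on $[-W/2,W/2]$. Using $e^{Av}\le1+ve^A$ for $A\ge0$ and $v\in[0,1]$, we obtain
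\[
1+\chi^2\bigl(\mathbb E\,\tilde M_\theta^{\otimes n},M'^{\otimes n}\bigr)\le e^{2n\ell^2}\Bigl(1+W^{1/3}\,\mathbb E\,e^{-(\theta-\theta')^2/4}\Bigr)\le e^{2n\ell^2}\bigl(1+2\sqrt\pi\,W^{-2/3}\bigr)\to1 .
\]
So $\sup_\theta\PP_{M_\theta}(|\CI|\ge2s)\ge1/2-o(1)$, uniformly over valid intervals. Therefore $L\ge2s=\log W/(10\lambda\ell)\ge(\log\log n)/(25\lambda\ell)$.\qed

\section{Auxiliary lemmas}

\begin{Lemma}\label{lem:elementary}
Let $a\coloneqq\log(1+K)$.
\begin{itemize}
\item[(a)] We have $t\ge1$, $f\le a\le K$, $ft\le a$, $f^2\le a$, $f\asymp a/(t+\sqrt a)$ and $\sqrt a\lesssim f+t$. Moreover, \eqref{eq:f} holds.
\item[(b)] The function $G$ is increasing in both arguments. It satisfies $\sqrt{ha}\le G(h,K)\le\sqrt{hK}$, $G(K,K)\ge K/\sqrt2$ and $G(\lambda h,K)\le\lambda G(h,K)$ for $\lambda\ge1$. If $h\le1$, then $G(h,K)\le\sqrt{2a}$.
\item[(c)] For $v\ge0$, we have $\phi(v)/\bar\Phi(v)\ge(1+v)/2$ and $e^{-v^2}\lesssim\bar\Phi(v)\le e^{-v^2/2}$. For $s>1$,
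\begin{equation}\label{eq:sup}
\sup_{v\in\R}\log\frac{\phi(v)}{\phi_{(r,s)}(v)}=\log s+\frac{r^2}{2(s^2-1)} .
\end{equation}
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Only~\eqref{eq:f} needs comment. If $u\le2\ell$, put $v\coloneqq(u-\ell)/\sqrt{\ell\nu}$. Then $a\asymp K=(1+v)\sqrt{\nu/\ell}$ and $t^2+a\asymp\log(e+v^2)$, so $f\asymp\sqrt{\nu/\ell}\,\{1+v/\sqrt{\log(e+v^2)}\}$. If $u>2\ell$, then $a\asymp\log(u/\ell)$ and $t^2+a\asymp\log(eu/\nu)$, and the term $\sqrt{\nu/u}$ is dominated by the other.

(b) The function $h\mapsto(1+h)\log(1+K/(1+h))$ increases from $a$ to $K$, while its logarithmic factor decreases. Also $\log(1+z)\ge z/2$ on $[0,1]$.

(c) The first claims follow from the Mills ratio bounds $2\phi(v)/(v+\sqrt{v^2+4})\le\bar\Phi(v)\le2\phi(v)/(v+\sqrt{v^2+2})$; see \citet{dumbgen2010}. The supremum in~\eqref{eq:sup} is attained at $v=-r/(s^2-1)$.
\end{proof}

\begin{Lemma}\label{lem:density}
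Let $s>2$, $K>0$ and $h\coloneqq(s-1)\wedge K$. If $\phi_{(r,s)}(v)\ge c/(1+K)$ for some $v\in\R$ and $c>0$, then $s\lesssim_c1+K$ and $|r-v|\lesssim_c1+G(h,K)$.
\end{Lemma}

\begin{proof}
The hypothesis says that $(r-v)^2\le2s^2\log\{C(1+K)/s\}$, where $C\coloneqq1/(c\sqrt{2\pi})$. In particular, $s\le C(1+K)$. If $K<1$, then $s$ and $|r-v|$ are bounded. If $K\ge1$, then $h\ge1$, $h\asymp s$ and $K/(1+h)\ge1/2$. Hence $\log\{C(1+K)/s\}\lesssim\log(1+K/(1+h))$, and $|r-v|\lesssim G(h,K)$.
\end{proof}

\end{document}
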